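\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\pr}{pr}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}

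\title{Tannaka duality for group schemes over normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tannaka duality, resolution property, linear group schemes, tight closure}
\subjclass[2020]{14L15, 18M25, 13A35}

\begin{document}

\begin{abstract}
An algebraic group over a field embeds in a general linear group and is determined by its finite dimensional representations. Over a ring one uses representations on finitely generated projective modules. Outside special classes such as finite and reductive groups, the known analogues of these two facts require a regular base of dimension at most two.

We prove such a theorem over singular surfaces of positive characteristic. Let $G$ be a smooth affine group scheme over an $F$-finite normal domain of dimension two. We show that $G$ embeds in a general linear group, has the resolution property, and can be reconstructed from its representations, as soon as it has a single representation whose kernel on the generic fibre is unipotent. This condition is also necessary. It holds whenever the generic fibre is unipotent, split solvable or adjoint, and for all smooth N\'eron blowups of linear groups. The proof uses tight closure.
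\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $G$ be a flat affine group scheme of finite type over a noetherian ring $R$. As in \cite{Sc}, a $G$-module is called \emph{Cauchy} if it is finitely generated and projective over $R$. Write $\omega$ for the forgetful functor on Cauchy $G$-modules. Taking matrix coefficients gives a morphism of coalgebras
\[
\nu\colon L(\omega)=\int^{W}\omega(W)\otimes\omega(W)^\vee\longrightarrow\cO(G),
\]
the counit of the Tannakian adjunction. Three questions arise.
\begin{enumerate}
\item[(1)] Reconstruction: is $\nu$ an isomorphism?
\item[(2)] Linearity: is $G$ a closed subgroup of some $\GL_n$?
\item[(3)] The resolution property: is every $G$-module a quotient of a direct sum of Cauchy modules?
\end{enumerate}
Sch\"appi \cite[\S~1]{Sc} asks whether reconstruction holds over general rings. He also asks whether, in the flat case, the category of elements $\el(\omega)$ is always cofiltered; this is the main hypothesis of his recognition theorem. A positive answer to (3) settles both questions for $G$.

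\subsection{}\label{example}
The difficulty is already visible over the cone $R=k[x,y,z]/(x^3+y^3+z^3)$, with $k$ perfect of characteristic $p\neq3$. The classical argument starts with a finitely generated $G$-submodule of $\cO(G)$ and passes to its double dual. Over a regular surface this module is projective. Over the cone it is only reflexive, and no reason is apparent why it should be a quotient of a Cauchy module.

For a concrete case, take $0\neq f\in R$ and a smooth closed subgroup of $\GL_n$ over the possibly singular curve $R/f$. The N\'eron blowup of $\GL_{n,R}$ in this subgroup is a smooth affine group scheme $G$ \cite{MRR}. Its representation on $R^n$ is faithful only where $f\neq0$, in general. Our results show that questions (1)--(3) have positive answers for all such $G$.

\subsection{}
Over Dedekind rings the questions are well understood, by work of Serre \cite{Se} and Wedhorn \cite{We}. Over regular rings of dimension at most two, Thomason \cite{Th} treated the resolution property and linearity for smooth affine groups with connected fibres, and Gabber proved linearity in the flat case \cite[Exp.~VI$_{\mathrm B}$, \S~13]{SGA3}. For reductive groups over general bases the questions are governed by isotriviality of the radical \cite{Th,Gi}. Totaro \cite{To} and Gross \cite{Gr} translated the resolution property into quasi-affineness of $\GL_n/G$. For the question of linearity over non-reduced rings see \cite{BR} and the remarks in \cite{Mi}. None of these results applies to a degenerating group over a singular surface.

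\subsection{}
Recall that a ring of characteristic $p$ is \emph{$F$-finite} if its Frobenius map is finite. Examples are the finitely generated algebras over a perfect field, together with their localizations and completions. Our main result says that on such surfaces all three questions are decided at the generic point.

\begin{thm}\label{main}
Let $R$ be a geometrically unibranch noetherian ring of dimension at most two. Assume that a prime $p$ is nilpotent in $R$ and that $R/p$ is $F$-finite. For a smooth affine group scheme $G$ over $R$, the following are equivalent.
\begin{enumerate}
\item[i)] $G$ has the resolution property.
\item[ii)] The counit $\nu\colon L(\omega)\to\cO(G)$ is an isomorphism.
\item[iii)] $G$ is a closed subgroup of some $\GL_{n,R}$.
\item[iv)] Over the normalization of $R_{\mathrm{red}}$ there is a Cauchy $G$-module whose kernel on each generic fibre of $G$ is unipotent.
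\end{enumerate}
If they hold, then $\el(\omega)$ is cofiltered, and the embedding in iii) can be chosen with $\GL_n/G$ quasi-affine.
\end{thm}

The theorem covers every $F$-finite normal domain of dimension two, whatever its singularities, and its nilpotent thickenings, for example over truncated Witt vectors. The fibres of $G$ may be disconnected. Often iv) can be read off from the generic fibre alone.

\begin{cor}\label{maincor}
Let $R$ and $G$ be as in Theorem~\ref{main}. Conditions i)--iv) hold in each of the following cases.
\begin{enumerate}
\item[a)] For each generic fibre $G_K$, the subgroup scheme of elements which centralize $G_K^0$ and are killed by all characters $G_K\to\mathbb G_m$ is unipotent. This includes unipotent, split solvable and adjoint semisimple generic fibres.
\item[b)] There is a homomorphism from $G$ to a linear group scheme with generically unipotent kernel. This includes all smooth iterated N\'eron blowups of linear group schemes.
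\item[c)] The normalization of $R_{\mathrm{red}}$ is regular.
\end{enumerate}
\end{cor}

The substance of the paper is the case of a singular normal surface. We do not know whether iv) holds there for every smooth affine $G$; see Section~\ref{remarks}.

\subsection{}
The proof takes place over the perfection $S$ of a normal domain $R$. Section~\ref{prelim} collects preliminaries. In Section~\ref{standard} we introduce \emph{standard} modules. These are iterated extensions of tensor constructions on the module in iv) and on the jets of $G$, so they are Cauchy by construction. The aim is to show that they generate all $G_S$-modules. Section~\ref{codimone} does this in codimension at most one.

The heart of the argument is at a point of codimension two. There syzygies over $S$ are almost projective, in the sense of almost ring theory \cite{GR}. In Section~\ref{division} we combine this with a theorem of Aberbach on tight closure to extract an honest leading term from any equivariant map. In Section~\ref{almost} we use leading terms to show that every module of depth two is almost generated. In Section~\ref{reconstruction} a cohomological argument removes the word `almost'. To return from $S$ to $R$ we must cross a nilpotent thickening. This auxiliary step is independent of the rest and is proved in Appendix~\ref{appendix}.

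\section{Preliminaries}\label{prelim}

\subsection{}\label{conventions}
Let $G$ be a flat affine group scheme over a noetherian ring $R$, and let $A$ be an $R$-algebra. A $G_A$-module is a comodule over $\cO(G_A)=\cO(G)\otimes_RA$, and a \emph{$G$-map} is a morphism of comodules. We use the following facts freely; see \cite{Se} and \cite[I.2--I.4]{Ja}.

Every $G_R$-module is the union of its finitely generated submodules. The groups $H^i(G,M)$ are computed by the complex $M\otimes_R\cO(G)^{\otimes\bullet}$. Hence they do not depend on the ring over which $M$ is viewed, and they commute with filtered colimits and flat base change. For $W$ Cauchy, $H^1(G,W^\vee\otimes M)$ classifies extensions of $W$ by $M$, and $G$-maps $W\to\cO(G_A)$ correspond to linear forms on $W$.

The coaction embeds $M$ in the acyclic module $M\otimes_R\cO(G)$, and this embedding is split as a map of $A$-modules. Let $F\to M$ be a surjection from a free $R$-module. Pulling back $F\otimes\cO(G)\to M\otimes\cO(G)$ shows that over a domain every $G$-module is a quotient of a torsion-free one.

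\begin{thm}[Totaro, Gross]\label{TG}
A flat affine group scheme $G$ of finite presentation over a ring has the resolution property if and only if there is a closed embedding $G\subseteq\GL_n$ with $\GL_n/G$ quasi-affine.
\end{thm}

\begin{proof}
Apply \cite[Theorem~A]{Gr} to the classifying stack of $G$, and add a trivial projective summand to make the resulting representation free.
\end{proof}

\subsection{}\label{cramer}
We need an equivariant form of Cramer's rule. Let $\alpha\colon X\to L$ be a $G$-map of Cauchy $G_A$-modules, and let $I_r(\alpha)$ be its ideal of $r\times r$ minors. Put $E=X^{\otimes r}\otimes(L^\vee)^{\otimes r}$. To $e=z_1\otimes\dots\otimes z_r\otimes\ell_1\otimes\dots\otimes\ell_r$ attach the matrix $C=(\ell_i(\alpha z_j))$. Define $G$-maps $d\colon E\to A$ and $\sigma\colon E\otimes L\to X$ by
\[
d(e)=\det C,\qquad \sigma(e\otimes v)=\sum_{i,j}\operatorname{adj}(C)_{ji}\,\ell_i(v)\,z_j .
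\]
The image of $d$ is $I_r(\alpha)$. For $z\in X$, any linear form evaluated on $d(e)\alpha z-\alpha\sigma(e\otimes\alpha z)$ is a bordered determinant of size $r+1$. Therefore
\begin{equation}\label{cr}
\alpha\sigma(1\otimes\alpha)\equiv d\otimes\alpha\pmod{I_{r+1}(\alpha)}.
\end{equation}
Put $\pi=d\otimes1-\sigma(1\otimes\alpha)\colon E\otimes X\to X$. If $J$ is an ideal containing $I_{r+1}(\alpha)$, then modulo $J$ we have
\begin{equation}\label{cr2}
\alpha\pi\equiv0,\qquad \pi(e\otimes z)\equiv d(e)z\quad\text{whenever }\alpha z\equiv0 .
\end{equation}
In particular, over a field and with $r$ the rank of $\alpha$, the image of $\pi$ is $\ker\alpha$.

Suppose that $A$ is local, $I_r(\alpha)=A$ and $I_{r+1}(\alpha)\subseteq J\neq A$. We then say that $\alpha$ \emph{has rank $r$ modulo $J$}. Equivalently, the image of $\alpha$ in $L/JL$ is a free direct summand of rank $r$. If $d(e)=1$, then $\alpha\sigma(e\otimes-)$ induces a projection onto this summand.

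\section{Standard modules}\label{standard}

\subsection{}\label{setup}
Until the end of the proof of Theorem~\ref{perfect} we fix the following data:
\begin{itemize}
\item an $F$-finite normal noetherian domain $R$ of characteristic $p$ and dimension at most two, with fraction field $K$;
\item a smooth affine group scheme $G$ over $R$;
\item a Cauchy $G$-module $V$ such that $G_K\to\GL(V_K)$ has unipotent kernel.
\end{itemize}
The letter $q$ denotes a power of $p$, and $S=\bigcup_qR^{1/q}$ is the perfection of $R$.

Let $\mathcal J_n$ be the quotient of $\cO(G)$ by the $n$-th power of its augmentation ideal, with the conjugation action. It is Cauchy because $G$ is smooth. A \emph{word} is a finite, possibly empty, tensor product of copies of $V$, the $\mathcal J_n$ and their duals.

\begin{dfn}
Let $A$ be an $R$-algebra. A $G_A$-module is \emph{standard} if it has a finite filtration whose quotients are base changes of words. A \emph{cover} is a surjective $G$-map between standard modules. For a $G_A$-module $M$, let $M^\flat$ be the sum of the images of all $G$-maps from standard modules to $M$. We call $M$ \emph{generated} if $M^\flat=M$, and we call $A$ \emph{good} if every $G_A$-module is generated.
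\end{dfn}

Standard modules are Cauchy. They are stable under extensions, tensor products, duals and base change. Bundles with a prescribed kind of filtration are also used to study the resolution property in \cite{BHM}. We will prove the following statement, which is more precise than the resolution property over $S$.

\begin{thm}\label{perfect}
The ring $S$ is good.
\end{thm}

\subsection{}\label{efface}
Call a class in $H^i(G,M)$ \emph{effaceable} if it dies in $H^i(G,E^\vee\otimes M)$ for some cover $E\to A$. Tensoring covers shows that the effaceable classes form a submodule. If $M$ is standard, then every class in $H^1(G,M)$ is effaceable, because the corresponding extension of $A$ by $M$ is itself a cover of $A$.

Let $W$ be standard and $M'\subseteq M$. The obstruction to lifting a $G$-map $W\to M/M'$ to $M$ lies in $H^1(G,W^\vee\otimes M')$. If it is effaceable, the map lifts after composition with a cover $E\otimes W\to W$.

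\begin{lemma}\label{restrict}
Let $B$ be an $A$-algebra. Suppose that for every standard $G_A$-module $W$, all classes in $H^1(G,W\otimes_AB)$ are effaceable over $A$. Then every generated $G_B$-module is generated as a $G_A$-module.
\end{lemma}

\begin{proof}
It suffices to treat a standard $G_B$-module $L$. By induction on the length of its filtration, all classes in $H^1(G,W\otimes_AL)$ are effaceable, for all standard $G_A$-modules $W$. Now write $L/L'=T\otimes_AB$, with $T$ a word over $A$ and $L'$ of smaller length. The map $T\to L/L'$ lifts to $L$ on a cover of $T$. Multiplication by an element of $B$ is a $G$-map, so $L=L^\flat+L'$, with $L^\flat$ formed over $A$. By induction $L'\subseteq L^\flat$.
\end{proof}

\begin{lemma}\label{basechange}
Every algebra over a good ring is good. If $B$ is flat over $A$, then $(M\otimes_AB)^\flat=M^\flat\otimes_AB$ for every $G_A$-module $M$. In particular, goodness can be checked on local rings and descends along faithfully flat maps.
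\end{lemma}

\begin{proof}
The first claim is clear. For flat $B$ we have $H^1(G,W\otimes B)=H^1(G,W)\otimes B$, so Lemma~\ref{restrict} applies. Thus $(M\otimes B)^\flat$ can be computed with standard $G_A$-modules $W$, and for these $\Hom_G(W,M\otimes B)=\Hom_G(W,M)\otimes B$.
\end{proof}

\section{Fields and discrete valuation rings}\label{codimone}

\subsection{}
In this section we treat the points of codimension at most one. The jets enter only through the next lemma, whose reduction to characters is the one used for observable subgroups in \cite{BBHM}.

\begin{lemma}\label{jets}
Let $k$ be a field which is a quotient of the $R$-algebra $A$, and let $W$ be a standard $G_A$-module. Every $G_k$-submodule $N\subseteq W_k$ is a quotient of a standard $G_A$-module.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the class of $G_k$-modules which are such quotients. It is closed under tensor products and quotients. By \eqref{cr2}, it contains the kernel of every $G_k$-map between reductions of standard modules.

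Let $r=\dim N>0$. The character $\chi=\det N$ embeds in $X=W_k^{\otimes r}$, so $\chi^{-1}\in\mathcal Q$. Sending $v\in X$ to the jet of the function $g\mapsto gv-\chi(g)v$ gives a $G_k$-map $X\to X\otimes\mathcal J_n$. For large $n$ its kernel is the subspace $X'\neq0$ on which $G_k^0$ acts by $\chi$. Hence $X'$ and $\det X'$ lie in $\mathcal Q$. Up to a character of finite order, $\det X'$ is a positive power of $\chi$. So $\chi^m\in\mathcal Q$ for some $m>0$, and then $\chi=\chi^m\otimes(\chi^{-1})^{m-1}\in\mathcal Q$. Finally $N\cong\chi\otimes\Lambda^{r-1}N^\vee$, and $N^\vee$ is a quotient of $W_k^\vee$.
\end{proof}

\begin{prop}\label{dvr}
Every discrete valuation ring $O$ with $R\subseteq O\subseteq K$ is good. Every residue field of $R$, including $K$, is good.
\end{prop}

\begin{proof}
We begin with $K$. By Lemma~\ref{jets}, the finite dimensional generated $G_K$-modules are exactly the subquotients of standard modules. This class is closed under duals, so each of its members both embeds in a standard module and is a quotient of one. Pushing out and pulling back then shows that the class is closed under extensions. A normal unipotent subgroup acts trivially on every simple module. So every simple $G_K$-module is a representation of the image of $G_K$ in $\GL(V_K)$, and hence a subquotient of a sum of words. Thus $K$ is good.

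Let $t$ be a uniformizer of $O$, let $W$ be standard over $O$, and let $N$ be a $G$-submodule with $tW\subseteq N\subseteq W$. By Lemma~\ref{jets}, $N/tW$ is the image of a $G$-map $W'\to W/tW$ with $W'$ standard. By Section~\ref{efface} this map lifts to $W$ on a cover, and the lift lands in $N$. So $N$ is generated. By induction on the colength, every submodule of finite colength in a quotient of a standard module is generated.

Now let $M$ be finite and torsion-free over $O$. Since $K$ is good, $t^nM\subseteq M^\flat$ for some $n$. This inclusion has finite colength, so $M\cong t^nM$ is generated. By Section~\ref{conventions}, $O$ is good.

For a prime $\fp\neq0$ of $R$, some such $O$ dominates $R_\fp$. Its residue field is good, and hence so is the residue field of $\fp$, by Lemma~\ref{basechange}.
\end{proof}

\section{Division of equivariant maps}\label{division}

\subsection{}\label{local}
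From here through Proposition~\ref{localgood}, assume in addition that $(R,\fn)$ is local of dimension two with separably closed residue field. Then $(S,\fm)$ is local, and its residue field $k$ is algebraically closed. The ring $R$ is Cohen--Macaulay, and its punctured spectrum $U$ is regular. Being $F$-finite, $R$ is excellent \cite{Ku} and is a quotient of a regular ring \cite[Remark~13.6]{Ga}. So it is analytically irreducible and has a canonical module.

Fix a system of parameters $x,y$ of $R$. Exponents of $x$ and $y$ are taken in $\mathbb Z[1/p]$. We have
\[
\fm=\fm^2=\bigcup_{\varepsilon>0}(x^\varepsilon,y^\varepsilon).
\]
For $a,b>0$, the elements $x^a,y^b$ form a regular sequence on $S$ in either order.

Our goal in this section is to divide a $G$-map by its matrix entries. We first record two facts about $S$.

\begin{lemma}\label{almostfree}
Let $Q$ be the kernel of a linear map $S^n\to S$. For every $\eta\in\fm$, multiplication by $\eta$ on $Q$ factors through a finite free $S$-module.
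\end{lemma}

\begin{proof}
We use the theorem of Iyengar and Takahashi \cite{IT}: for an excellent equicharacteristic local ring of dimension $e$, the common annihilator of all $\Ext^{2e+1}$ between finite modules defines the singular locus. So a power of $\fn$ kills all $\Ext^5_R$ between finite modules.

The canonical module $\omega_R$ is locally free on $U$, so a fixed power of $\fn$ kills $\Ext^i_R(\omega_R,-)$ for all $i>0$. Every maximal Cohen--Macaulay module $Q'$ sits in an exact sequence $0\to Q'\to\omega_R^a\to Q''\to0$ with $Q''$ maximal Cohen--Macaulay or zero. Using this four times gives a $c$, independent of $Q'$, such that $\fn^c$ kills $\Ext^1_R(Q',N)$ for all finite $N$. Thus $x^c$ and $y^c$, acting on any such $Q'$, factor through a finite free module. Since $R^{1/q}\cong R$, the same holds over $R^{1/q}$ for $x^{c/q}$ and $y^{c/q}$.

For large $q$ the given map is defined over $R^{1/q}$, and its kernel $Q'$ over that ring is maximal Cohen--Macaulay or zero. The map $R^{1/q}\to S$ is flat over the regular scheme $U$, and $\Gamma(U,S)=S$. Hence $Q=\Gamma(U,Q'\otimes S)$, so $Q$ inherits the factorizations. The elements $\eta$ with the stated property form an ideal, and this ideal contains $x^{c/q}$ and $y^{c/q}$ for all large $q$.
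\end{proof}

\begin{lemma}\label{colon}
Let $\fb\subseteq S$ be a finitely generated ideal and let $a\in S$. Then $(\fb:a)$ either contains $\fm$ or is contained in $(x^\delta,y^\delta)$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Replacing $R$ by some $R^{1/q}$, we may assume that $a\in R$ and $\fb=\fb_0S$ with $\fb_0\subseteq R$. Since $R[1/x]$ and $R[1/y]$ are regular, $x^c$ and $y^c$ are test elements for some $c$ \cite[Theorem~3.4]{HH}. If $a$ lies in the tight closure of $\fb_0$, it follows that $x^{c/q},y^{c/q}\in(\fb:a)$ for all $q$.

Otherwise we apply Aberbach's colon criterion \cite[Proposition~2.4]{Ab}, valid in any excellent analytically irreducible local ring. It gives a $q_0$ with $(\fb_0^{[q]}:a^q)\subseteq\fn^{[q/q_0]}$ for all $q\geq q_0$. Taking $q$-th roots shows that $(\fb:a)$ lies in the finitely generated proper ideal $\fn^{1/q_0}S$.
\end{proof}

\subsection{}
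Let $\varphi\colon W\to L$ be a $G$-map of standard $G_S$-modules. Its \emph{entries} are the elements $\ell(\varphi w)$ with $w\in W$ and $\ell\in L^\vee$. A statement about $\varphi$ holds \emph{on a cover} if it holds after composing $\varphi$ with some cover $W'\to W$. We then keep the names $W$ and $\varphi$. The entries do not change.

\begin{lemma}\label{divide}
Suppose that the entries of $\varphi$ lie in $\fa=(a_1,\dots,a_n)$, and let $\eta\in\fm$. On a cover there are $G$-maps $\theta_j\colon W\to L$ with $\eta\varphi=\sum a_j\theta_j$. If $(a_1,\dots,a_n)=(x^a,y^b)$, the same holds with $\eta=1$.
\end{lemma}

\begin{proof}
Let $Q$ be the kernel of $S^n\to\fa$. Choose maps $\beta\colon Q\to F$ and $\gamma\colon F\to Q$ with $F$ finite free and $\gamma\beta=\eta$. In the second case $Q$ is free, so $\eta=1$ is allowed.

The fibre product $W_1$ of $W\to\fa L\leftarrow L^n$ is an extension of $W$ by $Q\otimes L$. Its pushout $W'$ along $\beta\otimes1$ is an extension of $W$ by $F\otimes L$, and hence a cover of $W$. Multiplication by $\eta$ on $W_1$ and the map $\gamma\otimes1$ on $F\otimes L$ define a $G$-map $W'\to W_1$. Its composite with $W_1\to L^n$ is the required $(\theta_j)$.
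\end{proof}

The next lemma replaces the almost quotients $\theta_j$ by honest leading terms. It is an equivariant analogue of the decomposition of tight closure found by Huneke and Vraciu \cite{HV}.

\begin{lemma}\label{leading}
Let $\fb\subseteq S$ be a finitely generated ideal, and let $\fc$ be the ideal generated by the entries of $\varphi$. There are entries $a_1,\dots,a_\mu$ of $\varphi$ and a $\delta>0$ with the following properties.
\begin{enumerate}
\item[i)] $\fm\fc\subseteq\fb+(a_1,\dots,a_\mu)$.
\item[ii)] For each $0<\varepsilon<\delta$ there are, on a cover, $G$-maps $\psi_j,\chi_j\colon W\to L$ with
\[
x^\varepsilon\varphi\equiv\sum_ja_j(x^\varepsilon\psi_j+y^\delta\chi_j)\pmod{\fb}.
\]
\item[iii)] In any such congruence, the $\psi_j$ are linearly independent modulo $\fm$.
\end{enumerate}
Statements ii) and iii) also hold, for the same $a_j$ and $\delta$, with $x$ and $y$ interchanged.
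\end{lemma}

\begin{proof}
Choose entries satisfying i) with $\mu$ minimal. Since $\fm=\fm^2$, minimality implies that none of the ideals $\bigl((\fb+(a_i)_{i\neq j}):a_j\bigr)$ contains $\fm$. By Lemma~\ref{colon} there is a $\delta>0$ such that
\begin{equation}\label{rel}
\sum_js_ja_j\in\fb\quad\Longrightarrow\quad s_j\in(x^{2\delta},y^{2\delta})\ \text{ for all }j.
\end{equation}
These choices are symmetric in $x$ and $y$.

Write $x^\varepsilon$ as a product of two elements of $\fm$. Then i) and Lemma~\ref{divide} give $x^\varepsilon\varphi\equiv\sum a_j\theta_j$ modulo $\fb$ on a cover. Fix $w$ and $\ell$, and put $c=\ell(\varphi w)$ and $s_j=\ell(\theta_jw)$. Modulo $\fb$ we have $x^\varepsilon c\equiv\sum a_js_j$, and $y^\varepsilon c\equiv\sum a_js_j'$ for some $s'_j$. By \eqref{rel}, $y^\varepsilon s_j-x^\varepsilon s'_j\in(x^{2\delta},y^{2\delta})$. Hence $s_j\in(x^\varepsilon,y^{2\delta-\varepsilon})\subseteq(x^\varepsilon,y^\delta)$. The second part of Lemma~\ref{divide}, applied to $(\theta_j)\colon W\to L^\mu$, now gives ii).

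For iii), fix $i$ and write $a_i=\ell(\varphi w)$. Let $(e_{ij})$ be the identity matrix. Applying \eqref{rel} to the congruence gives $x^\varepsilon(e_{ij}-\ell(\psi_jw))\in(x^{2\delta},y^\delta)$. Therefore $\ell(\psi_jw)\equiv e_{ij}$ modulo $\fm$.
\end{proof}

\begin{prop}\label{dominate}
Let $u\colon W\to S$ be a $G$-map with $W$ standard, and let $z\in\fm\cdot u(W)$. There is a cover $d\colon E\to S$ such that $zd=uv$ for some $G$-map $v\colon E\to W$.
\end{prop}

\begin{proof}
Tensoring covers shows that the elements $z\in S$ for which such $d$ and $v$ exist form an ideal $\fd$. Apply Lemma~\ref{leading} to $u$ with $\fb=0$. By part i) of that lemma, it suffices to show that $\fm a_j\subseteq\fd$ for each $j$.

Take $\varepsilon$ with $\kappa=\mu\varepsilon<\delta$. On a cover, $x^\varepsilon u=\sum a_i\Psi_i$ with $\Psi_i=x^\varepsilon\psi_i+y^\delta\chi_i$. Define $D_1\colon W^{\otimes\mu}\to S$ by $w_1\otimes\dots\otimes w_\mu\mapsto\det(\Psi_iw_l)$. Then $a_jD_1$ is the determinant obtained on replacing $\Psi_j$ by $x^\varepsilon u$. Expansion along that row shows that $a_jD_1$ factors through $u$ by a $G$-map. By multilinearity,
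\[
D_1=x^\kappa d_1+y^\delta e_1
\]
for $G$-maps $d_1$ and $e_1$, where $d_1$ is the determinant of the $\psi_i$. It is surjective by Lemma~\ref{leading}~iii). Interchanging $x$ and $y$ gives $D_2=y^\kappa d_2+x^\delta e_2$ with the same properties. Now
\[
D_1\otimes d_2-y^{\delta-\kappa}e_1\otimes D_2=x^\kappa\bigl(d_1\otimes d_2-(xy)^{\delta-\kappa}e_1\otimes e_2\bigr),
\]
and the map in brackets is a cover of $S$. So $x^\kappa a_j\in\fd$, and likewise $y^\kappa a_j\in\fd$. Here $\kappa$ is arbitrarily small.
\end{proof}

\section{Almost generation}\label{almost}

\subsection{}
Call a $G_S$-module $N$ \emph{almost generated} if $\fm N\subseteq N^\flat$. We first prove this property for kernels of $G$-maps modulo an $\fm$-primary ideal. The guiding case is that of a field, where the corresponding fact is the flatness of a commutative Hopf algebra over a coideal subalgebra \cite{MW}.

For a standard module $L$, call a subspace of $L_k=L/\fm L$ \emph{visible} if it is the image of $\alpha_k$ for a $G$-map $\alpha\colon X\to L$ with $X$ standard. Visible subspaces are stable under sums and under images by $G$-maps of standard modules. By \eqref{cr2}, kernels of such maps over $k$ are visible. Hence so are preimages of visible subspaces, since $\beta_k^{-1}(\im\alpha_k)$ is a projection of $\ker(\beta,-\alpha)_k$.

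\begin{lemma}\label{schur}
Let $M\subseteq L_k$ be a minimal non-zero visible subspace. Let $Y\subseteq M^\mu$ be visible in $L_k^\mu$, and suppose that no non-trivial linear combination of the $\mu$ projections vanishes on $Y$. Then $Y=M^\mu$.
\end{lemma}

\begin{proof}
By induction $Y$ projects onto the first $\mu-1$ factors. Its intersection with the last factor is visible, so it is $M$ or $0$. In the first case we are done. In the second case $Y$ is the graph of a map $(v_i)\mapsto\sum f_iv_i$ with $f_i\in\End_k(M)$. Every eigenspace of $f_i$ is the preimage of $Y$ under a map $L\to L^\mu$ with scalar components, so it is visible. As $k$ is algebraically closed, each $f_i$ is a scalar. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{step}
Let $J=(x^\gamma,y^\gamma)$ with $\gamma>0$, and let $J\fa\subseteq\fb\subseteq\fa$ be finitely generated ideals. Let $\alpha\colon X\to L$ and $\varphi\colon W\to L$ be $G$-maps of standard modules. Assume that $\alpha$ has rank $r$ modulo $J$, that $M=\im\alpha_k$ is a minimal non-zero visible subspace, and that
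\[
\varphi(W)\subseteq\fa\cdot\im\alpha+\fb L .
\]
Then $N=\varphi^{-1}(\fb L)$ is almost generated.
\end{lemma}

\begin{proof}
Multiplication by an element of $J$ maps $W$ into $N$, so $JW\subseteq N^\flat$. To prove $zN\subseteq N^\flat$ for a given $z\in S$, we may pass to a cover of $W$.

Take $a_1,\dots,a_\mu$ and $\delta$ from Lemma~\ref{leading}. If $\mu=0$, then $\fm W\subseteq N^\flat$ and we are done. Otherwise put $n=r\mu$ and choose an integer $h\geq\gamma/\delta$. We show that $x^{(hn+1)\varepsilon}N\subseteq N^\flat$ for all $\varepsilon<\delta$. Together with the symmetric statement, this proves the lemma.

\textbf{Step 1: an almost surjective map.} On a cover we have
\[
x^\varepsilon\varphi\equiv\sum a_j\Psi_j\pmod\fb,\qquad\Psi_j=x^\varepsilon\psi_j+y^\delta\chi_j .
\]
Let $E,d,\sigma$ be attached to $\alpha$ and $r$ as in Section~\ref{cramer}. Then $d$ is a cover. By \eqref{cr} and $J\fa\subseteq\fb$, we have $d\otimes\varphi\equiv\alpha\sigma(1\otimes\varphi)$ modulo $\fb$. Pass to the cover $E\otimes W$, and replace $\psi_j$ and $\chi_j$ by $\alpha\sigma(1\otimes\psi_j)$ and $\alpha\sigma(1\otimes\chi_j)$. The congruence persists, and now $\psi_j$ and $\chi_j$ take values in $\im\alpha$.

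By Lemmas~\ref{leading}~iii) and \ref{schur}, the reduction of $(\psi_j)\colon W\to L^\mu$ has image $M^\mu$. So some $n\times n$ minor of $\Psi=(\Psi_j)$ is a unit multiple of $x^{n\varepsilon}$ modulo $y^\delta$. Taking $h$-th powers gives
\begin{equation}\label{minor}
x^{hn\varepsilon}\in I_n(\Psi)+J .
\end{equation}

\textbf{Step 2: its kernel.} Choose $b_1,\dots,b_r\in X$ such that the $\alpha b_l$ form a basis of the image of $\alpha$ modulo $J$. They are part of a basis of $L$. Let $w\in N$, and write $\Psi_jw\equiv\sum_ls_{jl}\,\alpha b_l$ modulo $J$. Since $\sum a_j\Psi_jw\in\fb L$ and $Ja_j\subseteq\fb$, we get $\sum_ja_js_{jl}\in\fb$ for all $l$. Define a $G$-map
\[
\Omega\colon W\oplus X^r\to L^\mu,\qquad\Omega_j(w',z_1,\dots,z_r)=\Psi_jw'-\sum_ls_{jl}\,\alpha z_l .
\]
It has the following properties.
\begin{itemize}
\item Its image lies in $(\im\alpha)^\mu$, so $I_{n+1}(\Omega)\subseteq J$.
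\item It sends $(w,b_1,\dots,b_r)$ into $JL^\mu$.
\item $\sum a_j\Omega_j\equiv x^\varepsilon\varphi\circ\pr_W$ modulo $\fb$.
\end{itemize}
Let $\pi$ be attached to $\Omega$ and $n$. By \eqref{cr2} and the first and third properties, the $G$-map $x^\varepsilon\pr_W\pi$ takes values in $N$. By \eqref{cr2} and the second property, $x^\varepsilon I_n(\Omega)w\subseteq N^\flat+JW=N^\flat$. Since $I_n(\Psi)\subseteq I_n(\Omega)$, \eqref{minor} gives $x^{(hn+1)\varepsilon}w\in N^\flat$.
\end{proof}

\begin{prop}\label{key}
Let $\varphi\colon W\to L$ be a $G$-map of standard modules, and let $\fa=(x^a,y^b)$ with $a,b>0$. Then $\varphi^{-1}(\fa L)$ is almost generated.
\end{prop}

\begin{proof}
Choose a maximal chain $0=M_0\subsetneq\dots\subsetneq M_s=L_k$ of visible subspaces. Realize it by $G$-maps $\alpha_i\colon X_i\to L$ with $\alpha_0=0$ and increasing images. Choose $J=(x^\gamma,y^\gamma)$ such that each $\alpha_i$ has rank $\dim M_i$ modulo $J$. Put $\fa_j=J^j+\fa$. The submodules
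\[
B_{j,i}=\fa_j\im\alpha_i+\fa_{j+1}L
\]
form a finite chain from $L$ down to $\fa L$.

It suffices to prove the following for all $\varphi$ with target $L$: if $\varphi(W)\subseteq B_{j,i}$, then $\varphi^{-1}(B_{j,i-1})$ is almost generated. Indeed, we can then descend the chain. Suppose $\varphi^{-1}(B_{j,i})$ is almost generated, and let $w\in\varphi^{-1}(B_{j,i-1})$ and $\eta,\eta'\in\fm$. Then $\eta w=\theta w'$ for a $G$-map $\theta$ from a standard module to $\varphi^{-1}(B_{j,i})$. The statement for $\varphi\theta$ gives $\eta'\eta w\in\varphi^{-1}(B_{j,i-1})^\flat$, and $\fm^2=\fm$.

So let $\varphi(W)\subseteq B_{j,i}$. Attach $E,d,\sigma$ to $\alpha_{i-1}$ and its rank modulo $J$. Let $\tau\colon L\to E^\vee\otimes L$ be adjoint to $d\otimes1-\alpha_{i-1}\sigma$. Modulo $J$, the map $\tau$ kills the image of $\alpha_{i-1}$ and is a split injection on the quotient. This has three consequences.
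\begin{itemize}
\item $\tau\alpha_i$ has rank $\dim M_i/M_{i-1}$ modulo $J$.
\item Its image over $k$ is a minimal non-zero visible subspace, because preimages under $\tau$ are visible and the chain is maximal.
\item $B_{j,i-1}$ consists of those elements of $B_{j,i}$ which $\tau$ sends into $\fa_{j+1}(E^\vee\otimes L)$. Here we use $\fa_jL/\fa_{j+1}L=(\fa_j/\fa_{j+1})\otimes_{S/J}L/JL$.
\end{itemize}
Now apply Lemma~\ref{step} to $\tau\alpha_i$, $\tau\varphi$ and the ideals $\fa_{j+1}\subseteq\fa_j$.
\end{proof}

\begin{dfn}
A $G_S$-module $M$ is \emph{saturated} if it is torsion-free and $M=M[1/x]\cap M[1/y]$.
\end{dfn}

On a saturated module all pairs $x^a,y^b$ have exact Koszul complexes in positive degrees. Flat modules are saturated, and so are kernels of maps between saturated modules.

\begin{prop}\label{hartogs}
Every saturated $G_S$-module $M$ is almost generated.
\end{prop}

\begin{proof}
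\textbf{Step 1: reduction to a kernel modulo $x^n$.} Let $v\in M$, and choose a $G_R$-submodule $P\subseteq M$, finite over $R$, which contains $v$. It is locally free on $U$, say of rank $r$. Apply Proposition~\ref{dvr} and Lemma~\ref{basechange} to $P$ and to $P^\vee$. We obtain standard $G_R$-modules $W_0,L_0$ and $G$-maps
\[
W_0\xrightarrow{\ u\ }P\xrightarrow{\ \iota\ }L_0
\]
such that on $U$ the map $u$ is surjective and $\iota$ is locally a split injection. Thus $x^nv\in u(W_0)$ for some $n>0$, and there is an $R$-linear map $\rho\colon L_0\to P$ for which $\rho\iota$ is a power of $y$.

Let $\varphi\colon W\to L$ be the base change of $\iota u$ to $S$. Extend $u$ and $\rho$ to $S$-linear maps into $M$, and put $N=\varphi^{-1}(x^nL)$. For $w\in N$ we have $\rho\varphi w\in x^nM$, and hence $uw\in x^nM$ because $M$ is saturated. So $x^{-n}u\colon N\to M$ is a $G$-map, and its image contains $v$. It suffices to show that $N$ is almost generated.

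\textbf{Step 2: a generalized inverse.} We have $I_{r+1}(\varphi)=0$, and $I_r(\varphi)$ contains a power of $y$. Combine \eqref{cr} with Proposition~\ref{dominate}, applied to the determinant map of Section~\ref{cramer}. This gives a $c>0$, a cover $d\colon E\to S$ and a $G$-map $\sigma\colon E\otimes L\to W$ with
\begin{equation}\label{inverse}
\varphi\sigma(1\otimes\varphi)=y^c\,d\otimes\varphi .
\end{equation}
Fix $e\in E$ with $d(e)=1$. The $G$-map $y^cd\otimes1-\sigma(1\otimes\varphi)$ sends $E\otimes W$ into $\ker\varphi\subseteq N$. For $w\in N$ it sends $e\otimes w$ to $y^cw$ modulo $x^nW$. As $x^nW\subseteq N^\flat$, we obtain $y^cN\subseteq N^\flat$.

\textbf{Step 3: correction.} Let $w\in\fm N$. By Proposition~\ref{key}, $w=\theta w'$ for a $G$-map $\theta\colon W'\to W$ with $W'$ standard and $\varphi\theta\equiv0$ modulo $(x^n,y^{2c})$. By Lemma~\ref{divide}, on a cover $\varphi\theta=x^n\chi'+y^{2c}\chi$ for $G$-maps $\chi'$ and $\chi$. Compose \eqref{inverse} with $1\otimes\theta$ and cancel $y^{2c}$ modulo $x^n$. This gives
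\[
\varphi\sigma(1\otimes\chi)\equiv y^cd\otimes\chi\pmod{x^n}.
\]
Therefore the $G$-map $\theta'=d\otimes\theta-y^c\sigma(1\otimes\chi)$ sends $E\otimes W'$ into $N$. We have $\theta'(e\otimes w')=w-y^cw_1$ for some $w_1\in W$. Then $y^cw_1\in N$, so $w_1\in N$, so $y^cw_1\in N^\flat$ by Step~2. Hence $w\in N^\flat$.
\end{proof}

\section{Reconstruction}\label{reconstruction}

\subsection{}
We now pass from almost generation to generation. Although $\fm$ kills the discrepancy $M/M^\flat$, the obstruction to removing it has coefficients in $\fm M$. We will see that such classes are divisible enough to be effaced.

\begin{lemma}\label{almosteff}
Let $M$ be saturated, $i>0$, $c\in H^i(G,M)$ and $\eta\in\fm$. Then $\eta c$ is effaceable.
\end{lemma}

\begin{proof}
For $i=1$, the class $c$ is an extension $0\to M\to M'\to S\to0$, and $M'$ is saturated. Choose $\varepsilon$ with $\eta\in\fm\cdot(x^\varepsilon,y^\varepsilon)$. By Proposition~\ref{hartogs} there is a $G$-map $W\to M'$, with $W$ standard, whose composite $u\colon W\to S$ has $x^\varepsilon$ and $y^\varepsilon$ in its image. The pullback $u^*c$ vanishes. Proposition~\ref{dominate} gives a cover $d$ with $\eta d=uv$, so $d^*(\eta c)=0$.

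For $i>1$, the class $c$ is the boundary of a class in $H^{i-1}(G,(M\otimes\cO(G))/M)$. This quotient is saturated, since as an $S$-module it is a direct summand of $M\otimes\cO(G)$. We conclude by induction.
\end{proof}

\begin{lemma}\label{eff}
If $M$ is saturated and $i>0$, then every class in $H^i(G,\fm M)$ is effaceable.
\end{lemma}

\begin{proof}
Put $M_\varepsilon=(x^\varepsilon,y^\varepsilon)M$, so that $\fm M$ is the union of the $M_\varepsilon$. There are Koszul sequences
\[
0\to M\to M^2\to M_\varepsilon\to0 .
\]
For $\varepsilon'<\varepsilon$, the inclusion $M_\varepsilon\subseteq M_{\varepsilon'}$ extends to a map of these sequences. It is $(xy)^{\varepsilon-\varepsilon'}$ on $M$ and $\operatorname{diag}(x^{\varepsilon-\varepsilon'},y^{\varepsilon-\varepsilon'})$ on $M^2$.

The given class comes from some $H^i(G,M_\varepsilon)$. After decreasing $\varepsilon$, its boundary in $H^{i+1}(G,M)$ is effaceable by Lemma~\ref{almosteff}. So for some cover $E\to S$, the class comes from $H^i(G,E^\vee\otimes M^2)$. After decreasing $\varepsilon$ again, this last class is effaceable by the same lemma.
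\end{proof}

\begin{prop}\label{localgood}
Under the assumptions of Section~\ref{local}, the ring $S$ is good.
\end{prop}

\begin{proof}
Let $W$ be standard, and take a class in $H^1(G,W\otimes k)$. Its boundary in $H^2(G,\fm W)$ is effaceable by Lemma~\ref{eff}. So for some cover $E\to S$ the class comes from $H^1(G,E^\vee\otimes W)$, and it is therefore effaceable. The field $k$ is good by Proposition~\ref{dvr} and Lemma~\ref{basechange}. By Lemma~\ref{restrict}, every $G_k$-module is generated as a $G_S$-module.

Let $M$ be saturated. Then $M/\fm M$ is generated. Every $G$-map from a standard module $W$ to $M/\fm M$ lifts to $M$ on a cover, by Lemma~\ref{eff} applied to $W^\vee\otimes M$. So $M=M^\flat+\fm M$, and $M=M^\flat$ by Proposition~\ref{hartogs}.

To treat arbitrary modules, consider the category of pairs $(W,f)$, where $W$ is standard and $f\colon W\to\cO(G_S)$ is a $G$-map. We claim that it is filtered. It has finite sums. Let $g\colon W\to W'$ be the difference of two morphisms to $(W',f')$. The linear form corresponding to $f'$ lies in $\ker g^\vee$. This kernel is saturated, hence generated. Dualizing a map from a standard module which hits that form gives a morphism $(W',f')\to(W'',f'')$ which kills $g$. This proves the claim.

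The colimit of the modules $W$ over this category is $\cO(G_S)$, because $\cO(G_S)$ and all the $\ker f$ are saturated, hence generated. For any $G_S$-module $M$ we get
\[
M=(M\otimes\cO(G_S))^G=\varinjlim\,(M\otimes W)^G=\varinjlim\,\Hom_G(W^\vee,M).
\]
Here a $G$-map $W^\vee\to M$ is sent to its value on the form corresponding to $f$. So $M$ is generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perfect}]
By Lemma~\ref{basechange} it suffices to show that $S\otimes_RR_\fp$ is good for each prime $\fp$ of $R$. In height at most one this follows from Proposition~\ref{dvr}. In height two, the strict henselization $R'$ of $R_\fp$ satisfies the assumptions of Sections~\ref{setup} and \ref{local}. Its perfection is $S\otimes_RR'$, because $R'$ is ind-\'etale over $R$. This ring is good by Proposition~\ref{localgood}, and it is faithfully flat over $S\otimes_RR_\fp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
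The implication i)$\Rightarrow$ii) is \cite[Corollary~9.5]{Sc}. If $\nu$ is surjective, then the finitely many algebra generators of $\cO(G)$ are sums of matrix coefficients of one Cauchy module. We may take this module to be free, which gives iii). Clearly iii) implies iv).

Assume iv). The normalization of $R_{\mathrm{red}}$ is a finite product of rings as in Section~\ref{setup}. Let $S$ be its perfection. By Theorems~\ref{perfect} and \ref{TG}, there is a closed embedding $G_S\subseteq\GL_{n,S}$ with quasi-affine quotient. By a limit argument \cite[Theorem~C]{Ry}, such an embedding exists over a finite subalgebra $R'=R_{\mathrm{red}}[s_1,\dots,s_l]$ of $S$. Thus $G_{R'}$ has the resolution property.

Since $R$ is geometrically unibranch, its normalization map is a universal homeomorphism. So for some $q$, each $s_i^q$ is the image of an element $r_i\in R$. The ring
\[
T=R[z_1,\dots,z_l]/(z_1^q-r_1,\dots,z_l^q-r_l)
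\]
is finite and free over $R$, and it surjects onto $R'$. The kernel is nilpotent, because $\Spec T$ and $\Spec R'$ both map bijectively to $\Spec R$. By Proposition~\ref{thick}, $G_T$ has the resolution property. Every $G_R$-module $M$ is a quotient of $M\otimes_RT$, and Cauchy $G_T$-modules are Cauchy over $R$. This proves i).

Finally assume i). The category $\el(\omega)$ has finite products. Two parallel morphisms out of $(W,w)$ are equalized by any Cauchy module which maps to their equalizer and hits $w$. So $\el(\omega)$ is cofiltered. The statement about $\GL_n/G$ is Theorem~\ref{TG}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
We check iv), so we may assume that $R$ is a normal domain. In case b) there is nothing to prove. In case c), take the double dual of a finite $G$-submodule of $\cO(G)$ which contains algebra generators.

In case a), note first that every character of $G_K$ extends to $G$. Indeed, it extends over each local ring of height one, because its representation contains a $G$-stable lattice. It then extends over $R$, because $R$ is normal and $\cO(G)$ is flat. For large $n$, the kernel of $G_K$ on $\mathcal J_n$ is the centralizer of $G_K^0$. So the sum of $\mathcal J_n$ and finitely many characters satisfies iv).
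\end{proof}

\subsection{}\label{remarks}
We close with the limits of the argument. Condition iv) is necessary, but we have not decided whether it can fail over a singular normal surface. For instance, we do not know whether every smooth affine model of $\mathrm{SL}_2$ has a Cauchy module on which the centre of the generic fibre acts faithfully.

Smoothness of $G$ is used to make the jets projective. Dimension two is used to make the kernels in Lemma~\ref{almostfree} maximal Cohen--Macaulay. Positive characteristic is essential to Section~\ref{division} and to the appendix. We make no claim for non-smooth groups, for bases of higher dimension, or for singular surfaces which are flat over $\mathbb Z$.

\appendix
\section{Nilpotent thickenings}\label{appendix}

\subsection{}
The proof below combines three classical devices: Jouanolou's affine torsors, the vanishing theorem of Peskine and Szpiro \cite{PS}, and Haboush's use of Steinberg modules \cite{Ha}.

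\begin{prop}\label{thick}
Let $A$ be a noetherian ring in which $p$ is nilpotent, let $I\subseteq A$ be a nilpotent ideal, and let $G$ be a smooth affine group scheme over $A$. If $G_0=G_{A/I}$ has the resolution property, then so has $G$.
\end{prop}

\begin{proof}
We may assume that $I^2=pI=0$. Put $A_0=A/I$.

\textbf{Step 1: an embedding without $H^2$.} Choose $G_0\subseteq\GL_m$ with $Z=\GL_m/G_0$ quasi-affine. The functions $f\in\cO(Z)$ for which $Z_f$ is affine form the radical ideal of the complement of $Z$ in $\Spec\cO(Z)$. This ideal is $\GL_m$-stable, because $\GL_m$ is smooth. As $\GL_m$ has the resolution property, some Cauchy $\GL_m$-module $E$ maps to this ideal and generates $\cO_Z$. Evaluation at the base point gives a surjective $G_0$-map $E\to A_0$. After adding a trivial summand, we may assume that its kernel is free of rank $n\geq1$.

The map from $Z$ to the complement of the zero section in $\Spec\Sym E$ is affine. The scheme of pairs $(\ell,e)$ with $\ell(e)=1$ is affine and maps to this complement. Hence its pullback $\widetilde Z$ to $Z$ is affine.

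Let $P\subseteq\GL(E)=\GL_{n+1}$ be the stabilizer of $E\to A_0$. Then $G_0$ maps to $P$, and $(\GL_m\times P)/G_0$ is a $\GL_n$-torsor over $\widetilde Z$. So it is affine too. Using the action of $P$ on the kernel of $E\to A_0$, embed $G_0$ in
\[
H=\GL_m\times\GL_{n+1}\times\GL_n .
\]
The projection from $H/G_0$ to $Y=(\GL_{n+1}\times\GL_n)/P$ is then an affine morphism. The scheme $Y$ classifies exact sequences $0\to\cO^n\to\cO^{n+1}\to\cO\to0$. It is a $\mathbb G_m$-torsor over the scheme $Y'$ of $(n+1)\times n$ matrices of rank $n$. In particular $H/G_0$ is quasi-affine.

Let $B$ be the coordinate ring of all $(n+1)\times n$ matrices over $\mathbb F_p$, and let $\fd$ be its ideal of maximal minors. By the Hilbert--Burch theorem and flatness of Frobenius, each $B/\fd^{[q]}$ has projective dimension two. Hence
\[
H^3_\fd(-)=\varinjlim_q\Ext^3_B(B/\fd^{[q]},-)=0 .
\]
So $H^2$ vanishes for all quasi-coherent sheaves on $Y'_{\mathbb F_p}$. It therefore vanishes for all quasi-coherent sheaves on $H/G_0$ which are killed by $p$.

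\textbf{Step 2: killing the obstruction.} Let $\fh$ be the Lie algebra of $H$ over $\mathbb F_p$. The obstruction to lifting $G_0\to H$ to $A$ is a class $o\in H^2(G_0,\fh\otimes I)$, functorial in $H$ \cite[Exp.~III, \S~2]{SGA3}. The group $H^2(G_0,\fh\otimes\mathbb F_p[H]\otimes I)$ is the second cohomology of a quasi-coherent sheaf on $H/G_0$ killed by $p$, so it is zero. Hence $o$ dies in $H^2(G_0,N\otimes I)$ for some finite dimensional $H_{\mathbb F_p}$-module $N\supseteq\fh$.

Let $\St$ be the Weyl module of $H$ over $\mathbb Z$ with highest weight $(q-1)\rho$, where $\rho=(a-1,\dots,1,0)$ on a factor $\GL_a$. Modulo $p$ it is the Steinberg module, which is also an induced module \cite[II.3.18]{Ja}. Fix a finite dimensional $H_{\mathbb F_p}$-module $Q$. For large $q$, the tensor identity and Kempf's vanishing theorem show that $\St\otimes Q$ has a good filtration. Then $\Ext^1_H(\St,\St\otimes Q)=0$ over $\mathbb F_p$ \cite[II.4.13]{Ja}.

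Let $F_0$ be the sum of the trivial representation and the three standard representations of $H$, and put $F=\St\otimes F_0$. Taking $Q=\End(F_0/p)\otimes(N/\fh)^\vee$, we get $\Ext^1_H(N/\fh,\End(F/p))=0$ for large $q$. So $\fh\to\End(F/p)$ extends to $N$, and $o$ dies in $H^2(G_0,\End(F)\otimes I)$. Thus $G_0\to\GL(F)$ lifts to a homomorphism $G\to\GL(F)_A$.

\textbf{Step 3: the quotient.} The map $H\to\GL(F)$ is a closed embedding, since the matrix coefficients of $F_0$ are sums of products of those of $F$ and $\St^\vee$, and $\St$ is a summand of $F$. The quotient $\GL(F)/H$ is affine because $H$ is reductive \cite[\S~9]{Al}. As $H/G_0$ is quasi-affine, so is $\GL(F)/G_0$.

The lift $G\to\GL(F)_A$ is again a closed embedding. The algebraic space $\GL(F)/G$ is a nilpotent thickening of $\GL(F)/G_0$, and hence a scheme. Since $I^2=pI=0$, the $p$-th power of every function on $\GL(F)/G_0$ lifts to it. So it is quasi-affine, and Theorem~\ref{TG} finishes the proof.
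\end{proof}

\end{document}
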